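\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\Y}{\mathcal Y}
\newcommand{\D}{\mathcal D}
\newcommand{\T}{\mathcal T}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\dv}{div}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem*{notations}{Notations}
\numberwithin{equation}{section}

\title[The spectrum of the $p$-Laplacian near the ball]{Sharp stability of the spectrum of\\ the $p$-Laplacian near the ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the Faber-Krahn deficit controls every minimax eigenvalue of the Dirichlet $p$-Laplacian, with the optimal exponent $1/2$. We also prove that, among sets of given volume, the ball maximizes $\lambda_1T^\gamma$ and $\lambda_2/\lambda_1^\gamma$ for all large $\gamma$, where $T$ is the torsional rigidity. These results were known for $p=2$. For other $p$ one has neither eigenspaces nor a second order perturbation theory for higher eigenvalues. We replace the former by minimax sets dominated by the torsion function, and the latter by a strong form of the quantitative Saint-Venant inequality and a transplantation along rays.
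\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main result}

Let $N\ge2$ and $1<p<\infty$, and write $\Delta_pu=\dv(|\nabla u|^{p-2}\nabla u)$. Given a bounded open set $\Omega\subset\R^N$, a number $\lambda$ is an eigenvalue if
\[
\begin{cases}
-\Delta_pu=\lambda\,|u|^{p-2}u&\text{in }\Omega\\
u=0&\text{on }\partial\Omega
\end{cases}
\]
has a nonzero weak solution in $W^{1,p}_0(\Omega)$. See Lindqvist \cite{Lin} for the basic theory. A sequence of eigenvalues is given by
\[
\lambda_k(\Omega)=\inf_{i(K)\ge k}\ \max_{v\in K}\int_\Omega|\nabla v|^p\,dx,
\]
where $K$ runs over the compact symmetric subsets of $\{v\in W^{1,p}_0(\Omega):\int|v|^p=1\}$. Here $i$ may be either the Krasnoselskii genus or the cohomological index of Fadell and Rabinowitz \cite{FR} (see Perera \cite{Pe}). In our estimates we use only that $i(S^{k-1})=k$ and that $i$ does not decrease under odd continuous maps. For connected $\Omega$, both choices give the two smallest eigenvalues $\lambda_1<\lambda_2$, and second eigenfunctions change sign. The torsion function $w_\Omega\in W^{1,p}_0(\Omega)$ solves $-\Delta_pw_\Omega=1$, and the torsional rigidity is
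\[
T(\Omega)=\int_\Omega w_\Omega\,dx=\int_\Omega|\nabla w_\Omega|^p\,dx.
\]

Let $B$ be the unit ball and let $|\Omega|=|B|$. The Faber-Krahn and Saint-Venant inequalities state that $\lambda_1(\Omega)\ge\lambda_1(B)$ and $T(\Omega)\le T(B)$. Their sharp quantitative forms are due to Brasco et al.\ \cite{BDV} for $p=2$ and to Fusco and Zhang \cite{FZ} for all $p$. We are concerned with what the deficits in these inequalities say about the spectrum. In the linear case $p=2$, estimates with smaller exponents were found by Bertrand and Colbois \cite{BC} and Mazzoleni and Pratelli \cite{MP}, and the following sharp results are now available:
\begin{enumerate}
\item[(a)] $|\lambda_k(\Omega)-\lambda_k(B)|\le C\,k^{2+4/N}\lambda_1(\Omega)^{1/2}(\lambda_1(\Omega)-\lambda_1(B))^{1/2}$, by Bucur et al.\ \cite{BLNP};
\item[(b)] the ball maximizes $\lambda_1T^\gamma$ for large $\gamma$, a reverse Kohler-Jobin inequality conjectured by van den Berg et al.\ \cite{BBP} and proved in \cite{BLNP};
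\item[(c)] the ball maximizes $\lambda_2/\lambda_1$, by Ashbaugh and Benguria \cite{AB}.
\end{enumerate}
For $p\ne2$, products of powers of $\lambda_1$ and $T$ were studied by Briani et al.\ \cite{BrBuPr}, and nonsharp bounds for $\lambda_2/\lambda_1$ were given by Fleckinger et al.\ \cite{FHT}. As far as we know, (a) and (b) have remained open in this case, and no upper bound for $\lambda_2$ in terms of $\lambda_1$ and the volume that is attained by the ball has been found.

Two obstacles have to be overcome. The proof of (a) projects the span of the first $k$ eigenfunctions onto a smaller domain, as in Bucur \cite{Bu}. When $p\ne2$ this span has no variational meaning. We use instead a nonlinear inverse iteration, employed by Degiovanni and Lancelotti \cite{DL} and Mosconi et al.\ \cite{MPSY} to produce sets of bounded functions with a prescribed index. It gives almost optimal minimax sets that are dominated by the torsion function, and the projection can then be replaced by a truncation.

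The second obstacle concerns estimates that are linear in the deficit. The proof of (b) relies on free boundary regularity and second shape derivatives, and that of (c) on Bessel functions. When $p\ne2$, the second eigenfunctions of the ball are not explicit and are only known to be $C^{1,\alpha}$. We show that the deficit controls the gradient of $w_\Omega$ in a quadratic sense. We then use $w_\Omega$ to transplant eigenfunctions from $B$ to $\Omega$. After averaging over rotations, the first order terms in the energy form a null Lagrangian, and no second derivatives of the eigenfunctions enter this computation.

\begin{theorem}\label{main}
Let $N\ge2$, $1<p<\infty$, and $p'=p/(p-1)$. There are constants $C$ and $\gamma_0$, depending only on $N$ and $p$, such that the following hold for every bounded open set $\Omega$ with $|\Omega|=|B|$:
\begin{enumerate}
\item[(i)] for all $k\ge1$,
\[
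|\lambda_k(\Omega)-\lambda_k(B)|\le C\,k^{1+pp'/N}\,\lambda_1(\Omega)^{1/2}\big(\lambda_1(\Omega)-\lambda_1(B)\big)^{1/2};
\]
\item[(ii)] $\lambda_1(\Omega)\,T(\Omega)^\gamma\le\lambda_1(B)\,T(B)^\gamma$ for all $\gamma\ge\gamma_0$;
\item[(iii)] $\lambda_2(\Omega)-\lambda_2(B)\le C\big(\lambda_1(\Omega)-\lambda_1(B)\big)$, and
\[
\frac{\lambda_2(\Omega)}{\lambda_1(\Omega)^\gamma}\le\frac{\lambda_2(B)}{\lambda_1(B)^\gamma}\qquad\forall\gamma\ge\gamma_0.
\]
\end{enumerate}
Moreover, the exponent $1/2$ of the deficit in {\rm(i)} cannot be increased when $k=2$.
\end{theorem}

No regularity or connectedness of $\Omega$ is assumed. Parts (i) and (ii) extend (a) and (b) to all $p$. Part (iii) is weaker than the full analogue of (c), which corresponds to $\gamma=1$ and which we do not prove. The constant $\gamma_0$ is not explicit.

We will rely on two known inequalities, stated in terms of the deficit
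\[
\delta=T(B)-T(\Omega).
\]
The first is the torsional case of the main result of Fusco and Zhang \cite{FZ}. The second is the Kohler-Jobin inequality for the $p$-Laplacian, proved by Brasco \cite{Br}.

\begin{proposition}\label{known}
Let $|\Omega|=|B|$. After a translation of $\Omega$,
\begin{equation}\label{FZ}
|\Omega\triangle B|\le C\delta^{1/2}.
\end{equation}
Furthermore, $\lambda_1(\Omega)\,T(\Omega)^{p/(N+p')}\ge\lambda_1(B)\,T(B)^{p/(N+p')}$, and therefore
\begin{equation}\label{KJ}
\delta\le C\,\frac{\lambda_1(\Omega)-\lambda_1(B)}{\lambda_1(\Omega)}.
\end{equation}
\end{proposition}

\begin{notations}
All open sets are bounded, and functions in $W^{1,p}_0$ are extended by zero. We write $|\cdot|_q$ for the norm of $L^q(\R^N)$, $v^\pm=\max\{\pm v,0\}$, $r=|x|$, and $\theta=x/|x|$. The ball of radius $r$ centered at $0$ is $B_r$. Unless otherwise stated, $c$ and $C$ are positive constants depending only on $N$ and $p$. We set
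\[
\Psi(s)=(1+s)^{p-2}s^2,\qquad s\ge0.
\]
This function is increasing and doubling, and $s\le C(\Psi(s)^{1/2}+\Psi(s))$. For vectors $\xi\ne0$ and $\eta$ one has the standard estimate
\begin{equation}\label{taylor}
c\,|\xi|^p\,\Psi\Big(\frac{|\eta|}{|\xi|}\Big)\le|\xi+\eta|^p-|\xi|^p-p\,|\xi|^{p-2}\xi\cdot\eta\le C\,|\xi|^p\,\Psi\Big(\frac{|\eta|}{|\xi|}\Big).
\end{equation}
\end{notations}

\section{Preliminaries}

\subsection{The torsion function}

For any open set $U$, the function $w_U$ is positive and continuous in $U$, and it increases with $U$. Its variational characterization reads
\begin{equation}\label{var}
p\int z\,dx\le\int|\nabla z|^p\,dx+(p-1)\,T(U)\qquad\forall z\in W^{1,p}_0(U).
\end{equation}
Symmetrization (see Talenti \cite{Ta}) gives
\begin{equation}\label{SV}
|w_U|_\infty\le C\,|U|^{p'/N},\qquad T(U)\le T(B)\,\big(|U|/|B|\big)^{1+p'/N}.
\end{equation}
We have $w_B=h^+$, where
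\[
h(x)=H(|x|),\qquad H(r)=\frac{N^{1-p'}}{p'}\,(1-r^{p'}),\qquad|\nabla h|^{p-2}\nabla h=-\frac xN.
\]
We will often use that a function in $W^{1,p}(\R^N)$ whose modulus is at most a multiple of $w_U$ belongs to $W^{1,p}_0(U)$.

From now on $|\Omega|=|B|$, the set $\Omega$ is placed so that \eqref{FZ} holds, and
\[
w=w_\Omega,\qquad\varphi=w-h^+.
\]
Note that $\delta$, $w$, and $\varphi$ are bounded by $C$.

\begin{lemma}\label{union}
For $U=\Omega\cup B$ we have $T(U)-T(\Omega)\le C\delta^{1/2}$. Moreover, $|\varphi|_1\le C\delta^{1/2}$.
\end{lemma}

\begin{proof}
By \eqref{SV} and \eqref{FZ}, $T(U)-T(B)\le C|\Omega\setminus B|\le C\delta^{1/2}$, which gives the first claim. The second follows by integrating $|\varphi|\le(w_U-w)+(w_U-h^+)$.
\end{proof}

\subsection{Pointwise bounds on minimax sets}

The iteration in the next proof, together with the inequalities \eqref{iter}, is that of \cite{DL} and \cite[Proposition 3.1]{MPSY}. Here we need bounds that do not depend on the domain.

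\begin{proposition}\label{sets}
There is $C_0=C_0(N,p)$ with the following property. Let $U$ be an open set, let $\lambda>\lambda_k(U)$, and put
\[
m=C_0\,\lambda^{N/p^2},\qquad M=\lambda^{1/(p-1)}m.
\]
Then there is a compact symmetric set $K\subset W^{1,p}_0(U)$ with $i(K)\ge k$ such that
\[
|v|_p=1,\qquad|\nabla v|_p^p\le\lambda,\qquad|v|\le m,\qquad|v|\le Mw_U\qquad\forall v\in K.
\]
\end{proposition}

\begin{proof}
Start from an admissible set $K_0$ on which $|\nabla v|_p^p<\lambda$. Truncating at a high level and normalizing, we may assume by compactness that $K_0$ is also bounded in $L^\infty$.

For $v\in W^{1,p}_0(U)$ with $|v|_p=1$, let $z\in W^{1,p}_0(U)$ solve $-\Delta_pz=|v|^{p-2}v$, and set $\mathcal Jv=z/|z|_p$. The map $\mathcal J$ is odd and continuous. Testing with $z$ and with $v$ gives
\begin{equation}\label{iter}
|\nabla z|_p^p\le|z|_p,\qquad1\le|\nabla z|_p^{p-1}\,|\nabla v|_p.
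\end{equation}
Hence $|\nabla\mathcal Jv|_p\le|\nabla v|_p$, and $-\Delta_p\mathcal Jv=\mu\,|v|^{p-2}v$ with $\mu=|z|_p^{1-p}\le|\nabla v|_p^p$.

Suppose that $|\nabla v|_p^p\le\lambda$ and $|v|\le a$. By the comparison principle,
\begin{equation}\label{comp}
|\mathcal Jv|\le\lambda^{1/(p-1)}a\,w_U.
\end{equation}
For $t>0$, the open sets $\{\pm\mathcal Jv>t\}$ have measure at most $t^{-p}$. Comparison in these sets and \eqref{SV} give
\[
|\mathcal Jv|\le t+C\lambda^{1/(p-1)}a\,t^{-pp'/N}.
\]
If $t=m/3$ and $C_0$ is large, the right-hand side is at most $m/3+a/2$. So $|v|\le m$ on $\mathcal J^n(K_0)$ for all large $n$. By \eqref{comp}, $K=\mathcal J^{n+1}(K_0)$ has the required properties.
\end{proof}

If $v_1,\dots,v_k\in W^{1,p}_0(U)\setminus\{0\}$ and $v_jv_l=0$ for $j\ne l$, then testing with the unit sphere of their span gives
\begin{equation}\label{disj}
\lambda_k(U)\le\max_j\,|\nabla v_j|_p^p/|v_j|_p^p.
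\end{equation}

\begin{lemma}\label{ratio}
For every open set $U$, $\lambda_k(U)\le Ck^{p/N}\lambda_1(U)$.
\end{lemma}

\begin{proof}
By scaling we may assume $\lambda_1(U)=1/2$. Proposition \ref{sets} provides $v$ with $|v|_p=1$, $|\nabla v|_p\le1$, and $|v|\le C_0$. Fix $\chi\in C_0^\infty((0,1)^N,[0,1])$ with $c_0=\int\chi^p>0$. For $\ell\le1$ and $j\in\mathbb Z^N$ let $v_j(x)=\chi((x-y)/\ell-j)\,v(x)$. Averaging over $y\in[0,\ell]^N$, we can choose $y$ so that $\sum|v_j|_p^p\ge c_0$. Also $\sum|\nabla v_j|_p^p\le C_1\ell^{-p}$. So the indices $j$ with
\[
|\nabla v_j|_p^p\le(2C_1/c_0)\,\ell^{-p}\,|v_j|_p^p
\]
contribute at least $c_0/2$ to $\sum|v_j|_p^p$. Each contributes at most $C_0^p\ell^N$. For $\ell=ck^{-1/N}$ at least $k$ of these functions are nonzero, and \eqref{disj} applies.
\end{proof}

The following is a nonlinear counterpart of the resolvent estimate in \cite{Bu}.

\begin{lemma}\label{nested}
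Let $\omega\subset U$ be open sets and let $d=T(U)-T(\omega)$. Let $\lambda>\lambda_k(U)$, and let $M$ be as in Proposition \ref{sets}. If $2pM^pd\le\lambda$, then
\[
\lambda_k(\omega)\le\lambda+6pM^pd.
\]
\end{lemma}

\begin{proof}
Let $K$ be as in Proposition \ref{sets}, let $y=Mw_\omega$, and for $v\in K$ set
\[
\hat v=\min\{v^+,y\}-\min\{v^-,y\}\in W^{1,p}_0(\omega).
\]
The map $v\mapsto\hat v$ is odd and continuous. Applying \eqref{var} in $U$ to $\max\{v^\pm,y\}/M\ge w_\omega$ gives
\[
|\nabla\max\{v^\pm,y\}|_p^p\ge M^p\big(pT(\omega)-(p-1)T(U)\big)=|\nabla y|_p^p-(p-1)M^pd.
\]
The energies of $\min\{v^\pm,y\}$ and $\max\{v^\pm,y\}$ add up to those of $v^\pm$ and $y$. Therefore
\[
|\nabla\hat v|_p^p\le\lambda+2(p-1)M^pd.
\]
On the other hand, $0\le|v|-|\hat v|\le M(w_U-w_\omega)$, so
\[
|\hat v|_p^p\ge1-p\,m^{p-1}Md=1-pM^pd/\lambda\ge1/2.
\]
The set $\{\hat v/|\hat v|_p:v\in K\}$ has index at least $k$, and the conclusion follows.
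\end{proof}

\subsection{A strong form of the Saint-Venant inequality}

Let $X(x)=\min\{r,2\}\,\theta/N$, and define
\[
Y=\Big(\frac1p\,|\nabla w|^p+X\cdot\nabla w+\frac1{p'}\,|X|^{p'}\Big)\one_\Omega.
\]
Young's inequality shows that $Y\ge0$ and
\begin{equation}\label{Y1}
|\nabla w|^p\le C(1+Y)\quad\text{a.e.\ in }\R^N.
\end{equation}
In $\Omega\cap B_2$, $pY$ is the middle term of \eqref{taylor} with $\xi=\nabla h$ and $\eta=\nabla w-\nabla h$. So
\begin{equation}\label{Y2}
\Psi(|\nabla w-\nabla h|)\le CY,\qquad|\nabla w-\nabla h|\le C(Y^{1/2}+Y)\qquad\text{in }\Omega\cap(B_2\setminus B_{1/8}).
\end{equation}
Put
\[
\Y=\int Y\,dx,\qquad\D=\int_{\Omega\triangle B}\min\{|r-1|,1\}\,dx.
\]

\begin{proposition}\label{strong}
We have
\[
\Y+\D+\int_{B_2\setminus B_{1/2}}\varphi^2\,dx\le C\delta.
\]
Moreover, for each $\eps\in(0,1/8)$ the set $Z_\eps=\{x\in B_{1-\eps}:w\le h/2\}$ has measure at most $C_\eps\delta$.
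\end{proposition}

For $p=2$, stability estimates involving the eigenfunction as well as the set were obtained by Allen et al.\ \cite{AKN} through free boundary regularity. We will deduce Proposition \ref{strong} directly from \eqref{FZ}, beginning with an estimate on rays. We use a representative of $w$ that is absolutely continuous on almost every ray.

\begin{lemma}\label{ray}
Let $1/4\le a<1<b\le2$, $I=[a,b]$, and $y(\theta)=\int_IY(r\theta)\,dr$. For almost every $\theta$,
\begin{gather}
\label{ray1}\sup_{r\in I}\varphi(r\theta)^2\le C\big(\varphi(a\theta)^2+y(\theta)\big),\\
\label{ray2}\int_I\one_{\Omega\triangle B}(r\theta)\,|r-1|\,dr\le C\big(\varphi(a\theta)^2+|I|\,y(\theta)\big).
\end{gather}
\end{lemma}

\begin{proof}
We omit $\theta$ and identify $\Omega$ with its trace on the ray. Almost everywhere outside $\Omega$ we have $w=w'=0$. Thus $g=w'-H'\one_\Omega$ vanishes outside $\Omega$, and $|g|\le C(Y^{1/2}+Y)$ by \eqref{Y2}. Let
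\[
\kappa=|\varphi(a)|+\int_I|g|\,dr\le|\varphi(a)|+C(|I|\,y)^{1/2}+Cy,\qquad\bar\kappa=\min\{\kappa,|I|\}.
\]
Then $\bar\kappa^2\le C(\varphi(a)^2+|I|\,y)$. Since $c\le-H'\le C$ on $I$,
\begin{equation}\label{ray3}
\Big|w(r)-H(r)-\int_a^r|H'|\,\one_{\Omega^c}\,ds\Big|\le\kappa\qquad\forall r\in I.
\end{equation}
If $r\le1$ and $w(r)=0$, this gives $H(r)\le\kappa$. Hence $[a,1]\setminus\Omega$ lies in $[1-C\bar\kappa,1]$ up to a null set, and it contributes at most $C\bar\kappa^2$ to \eqref{ray2}. Using \eqref{ray3} again, $|\varphi|\le C\kappa$ on $[a,1]$. For $r\in[1,b]$,
\begin{equation}\label{ray4}
0\le w(r)\le w(1)-c\,|[1,r]\cap\Omega|+\kappa\le C\kappa-c\,|[1,r]\cap\Omega|.
\end{equation}
So $|\varphi|\le C\kappa$ on $I$. Since $\varphi$ is bounded, \eqref{ray1} follows.

Let $r_*$ be the first zero of $w$ in $[1,b]$, with $r_*=b$ if there is none. Almost all of $[1,r_*]$ lies in $\Omega$, so $r_*-1\le C\bar\kappa$ by \eqref{ray4}. This interval contributes at most $C\bar\kappa^2$ to \eqref{ray2}. If $r_*<b$, let $\ell=|[r_*,b]\cap\Omega|$. Then
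\[
0\le w(b)\le-c\,\ell+\int_{r_*}^b|g|\,dr\le-c\,\ell+C(\ell y)^{1/2}+Cy.
\]
Thus $\ell\le Cy$, and $[r_*,b]$ contributes at most $C|I|\,y$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{strong}]
All the quantities to be estimated are bounded by $C$, so we may assume that $\delta$ is small. Let $E=\Y+\D$.

We first run the argument behind the inequality of Diaz and Weinstein \cite{DW}, keeping the remainder. The field $X$ is Lipschitz, with $\dv X=1$ in $B_2$ and $\dv X\ge0$ elsewhere. So
\[
\int X\cdot\nabla w\,dx\le-T(\Omega)+C\,|\Omega\setminus B_2|.
\]
Since $T(B)=\int_B|X|^{p'}dx$ and $|\Omega\setminus B|=|B\setminus\Omega|$,
\[
\int_\Omega|X|^{p'}dx-T(B)=\int_{\Omega\triangle B}\big||X|^{p'}-N^{-p'}\big|\,dx\le C\D.
\]
Together these give
\begin{equation}\label{YD}
\Y\le C(\delta+\D).
\end{equation}

It remains to bound $\D$ by a small multiple of $E$ and a multiple of $\delta$. Let $0<\sigma\le\eps<1/8$ and assume $\delta\le\sigma^{2N+2}$. Let $\eta_\sigma=\one_{B_\sigma}/|B_\sigma|$ and $\tilde\eta=\int_0^1\eta_{s\sigma}\,ds$. Then $\tilde\eta$ is a probability density supported in $B_\sigma$, and $|\varphi-\varphi*\eta_\sigma|\le\sigma\,|\nabla\varphi|*\tilde\eta$. By Lemma \ref{union},
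\begin{equation}\label{moll1}
|\varphi|\le C\sigma^{-N}\delta^{1/2}+\sigma\,|\nabla\varphi|*\tilde\eta,
\end{equation}
and then \eqref{Y1} gives
\begin{equation}\label{moll2}
|\varphi|\le C\sigma\,(1+Y*\tilde\eta).
\end{equation}

\emph{The inner region.} On $Z_\eps$ we have $|\varphi|\ge c\eps$. If $\sigma/\eps$ is small enough, \eqref{moll2} forces $Y*\tilde\eta\ge c\eps/\sigma$ there. Hence
\begin{equation}\label{inner}
|B_{1-\eps}\setminus\Omega|\le|Z_\eps|\le C_\eps\,\sigma\,\Y.
\end{equation}

\emph{The outer region.} Let $\chi:\R^N\to[0,1]$ vanish in $B_{1+\eps/2}$, equal $1$ outside $B_{1+\eps}$, and satisfy $|\nabla\chi|\le2/\eps$. Then $z=(1-\chi^p)\,w$ belongs to $W^{1,p}_0(\Omega')$, where $\Omega'=\Omega\cap B_{1+\eps}$. By convexity, $|\nabla z|^p\le|\nabla w|^p+(p\,w\,|\nabla\chi|)^p$. So \eqref{var}, the boundedness of $w$, and \eqref{moll2} yield
\[
T(\Omega)-T(\Omega')\le C_\eps\int_{\Omega\setminus B_{1+\eps/2}}w\,dx\le C_\eps\,\sigma\,\big(|\Omega\setminus B_{1+\eps/2}|+\Y\big)\le C_\eps\,\sigma E.
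\]
Since $T(\Omega')\le T(B)\,|\Omega'|/|B|$ by \eqref{SV}, we obtain
\begin{equation}\label{outer}
|\Omega\setminus B_{1+\eps}|\le C\delta+C_\eps\,\sigma E.
\end{equation}

\emph{The boundary layer.} Let $F=Y+\one_{B_{1-\eps}\setminus\Omega}$, so that $\int F\,dx\le C_\eps E$. By \eqref{Y2}, $|\nabla\varphi|\le C(F^{1/2}+F)$ in $B_{1-\eps}\setminus B_{1/8}$. As $\varphi$ is bounded, \eqref{moll1} and Jensen's inequality give $\varphi^2\le C\sigma^{-2N}\delta+C\sigma\,F*\tilde\eta$ in $B_{1-2\eps}\setminus B_{1/4}$. Therefore
\begin{equation}\label{L2}
\int_{B_{1-2\eps}\setminus B_{1/4}}\varphi^2\,dx\le C\sigma^{-2N}\delta+C_\eps\,\sigma E.
\end{equation}
Now take $b=1+\eps$ in \eqref{ray2}, integrate in $\theta$, and average over $a\in(1-3\eps,1-2\eps)$. With \eqref{L2}, this shows that the layer $\{|r-1|<\eps\}$ contributes at most $C\eps\Y+C_\eps\sigma E+C_{\eps,\sigma}\delta$ to $\D$. Here the constant in the first term does not depend on $\eps$.

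Adding \eqref{inner} and \eqref{outer} and using \eqref{YD}, we arrive at
\[
E\le(C\eps+C_\eps\,\sigma)\,E+C_{\eps,\sigma}\,\delta.
\]
Choosing first $\eps$ and then $\sigma$ gives $E\le C\delta$. The bound for $\varphi$ follows from \eqref{L2} and from \eqref{ray1} with $b=2$, averaged over $a\in(1/4,1/2)$. Finally, the bound for $|Z_\eps|$ follows from \eqref{inner}, with $\sigma$ chosen in terms of the given $\eps$.
\end{proof}

\subsection{Transplantation estimates}\label{transplant}

Fix an eigenfunction $u$ of $B$, with eigenvalue $\lambda$. By Lieberman \cite{Lie}, $u\in C^1(\overline B)$. Let
\[
Q(v)=\int_{\R^N}\big(|\nabla v|^p-\lambda|v|^p\big)\,dx,\qquad L=|\nabla u|^p-\lambda|u|^p,\qquad\T=p\,|\nabla u|^{p-2}\nabla u\otimes\nabla u-L\,\mathrm{Id}.
\]
Testing the equation with $u^\pm$ gives $Q(u^\pm)=0$. The Pucci-Serrin identity, which holds for $C^1$ solutions by Degiovanni et al.\ \cite{DMS}, states that
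\begin{equation}\label{PS}
\int_B\T:DV\,dx=(p-1)\int_{\partial B}|\nabla u|^p\,V\cdot\theta\,d\theta\qquad\forall V\in C^1(\overline B,\R^N).
\end{equation}
If $V$ is smooth and $u_\tau=u\circ(\mathrm{id}+\tau V)^{-1}$, a change of variables gives
\begin{equation}\label{flow}
Q(u_\tau^\pm)=-\tau\int_{\{\pm u>0\}}\T:DV\,dx+O(\tau^2)\qquad\text{as }\tau\to0.
\end{equation}

Fix also $r_1\in[1/2,1)$, and let $r_2=(1+r_1)/2$. Constants in this subsection may depend on $u$ and $r_1$. Take Lipschitz functions $\zeta,\chi:\R^N\to[0,1]$ such that $\zeta=1$ in $B_{3/2}$, $\zeta=0$ outside $B_2$, $\chi=0$ in $B_{r_1}$, and $\chi=1$ outside $B_{r_2}$. Define
\[
\rho_0=H^{-1}\big(\min\{\zeta w,H(1/4)\}\big),\qquad\rho=\chi\rho_0+(1-\chi)\,r,\qquad\Phi(x)=\rho(x)\,\theta.
\]
Thus $\Phi$ maps $\R^N$ into $\overline B$, and it is the identity in $B_{r_1}$. Outside $B_{r_1}$ we have $1/4\le\rho\le1$. Moreover, $|\nabla\rho|\le C(1+|\nabla w|)$, and $\rho=1$ almost everywhere outside
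\[
A=B_{r_2}\cup(\Omega\cap B_2).
\]
The map $\Phi$ need not be injective. We write $t=\rho-r$ and $e=\nabla\rho-\theta$. Both vanish in $B_{r_1}$, and $|t|\le2$ in $A$.

\begin{lemma}\label{map}
We have $\big||A|-|B|\big|\le C\delta$ and $\int_A\Psi(|e|+|t|)\,dx\le C\delta$.
\end{lemma}

\begin{proof}
Since $|A\triangle\Omega|\le C\D$, the first claim follows from Proposition \ref{strong}. Let $W$ be the set of $x\in A\setminus B_{r_1}$ such that $r\ge3/2$, or $x\notin\Omega$, or $w(x)\ge H(1/4)$. In the last case $\varphi(x)\ge c$. So $|W|\le C\delta$ by Proposition \ref{strong}, and \eqref{Y1} gives
\[
\int_W\Psi(|e|+|t|)\,dx\le C\int_W(1+Y)\,dx\le C\delta.
\]
In the rest of $A\setminus B_{r_1}$ we have $H(\rho_0)=w$. Hence $|\rho_0-r|\le C|w-h|$ and
\[
H'(\rho_0)\,(\nabla\rho_0-\theta)=\nabla w-\nabla h+\big(H'(r)-H'(\rho_0)\big)\,\theta.
\]
It follows that $|e|+|t|\le C\big(|\nabla w-\nabla h|+|\varphi|+(r-1)^+\big)$ there. We conclude by \eqref{Y2} and Proposition \ref{strong}.
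\end{proof}

Transplanting through level sets goes back to P\'olya and Szeg\H o \cite{PS}. The point of the next estimate is that the error is linear in $\delta$.

\begin{proposition}\label{energy}
There is $R\in O(N)$ such that $v=u\circ R\circ\Phi$ satisfies
\[
Q(v)\le C\delta,\qquad Q(v^\pm)\le C\delta^{1/2}.
\]
\end{proposition}

\begin{proof}
The function $u\circ\Phi$ vanishes outside $A$. Split $\nabla u=u_r\theta+\nabla_Su$ into radial and tangential parts. With the derivatives of $u$ evaluated at $\Phi(x)$,
\[
\nabla(u\circ\Phi)=\nabla u+u_r\,e+\frac tr\,\nabla_Su.
\]
The last two terms are bounded by $C|\nabla u|\,(|e|+|t|)$. So \eqref{taylor} gives, in $A$,
\begin{multline}\label{density}
|\nabla(u\circ\Phi)|^p-\lambda|u\circ\Phi|^p\\
\le L+p\,|\nabla u|^{p-2}\Big(u_r^2\,e\cdot\theta+u_r\,\nabla_Su\cdot e+\frac tr\,|\nabla_Su|^2\Big)+C\,\Psi(|e|+|t|).
\end{multline}

Let $J=(\rho/r)^{N-1}\partial_r\rho$. Then $J=0$ outside $A$, and $|J-1|\le C(|e|+|t|)$ in $A$. On almost every ray $\rho$ is absolutely continuous and runs from $0$ to $1$. Hence $\int_AG(\Phi)\,J\,dx=\int_BG\,dx$ for every bounded Borel function $G$. Take $G=L\,\one_{\{\pm u>0\}}$, whose integral is $Q(u^\pm)=0$. Then \eqref{density} and Lemma \ref{map} give
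\[
Q\big((u\circ\Phi)^\pm\big)\le C\int_A\big(|e|+|t|+\Psi(|e|+|t|)\big)\,dx\le C\delta^{1/2}.
\]
The same holds for $u\circ R$, uniformly in $R\in O(N)$.

To prove the first estimate we average over $R$. Let $L_0(s)$, $L_1(s)$, and $L_2(s)$ be the means over $\partial B_s$ of $L$, $p\,|\nabla u|^{p-2}u_r^2$, and $p\,|\nabla u|^{p-2}|\nabla_Su|^2$, respectively. The average of the coefficient $|\nabla u|^{p-2}u_r\nabla_Su$ in \eqref{density} is a tangent vector fixed by the stabilizer of $\theta$, so it is zero. Therefore
\begin{equation}\label{mean}
\int_{O(N)}Q(u\circ R\circ\Phi)\,dR\le\int_A\Big(L_0(\rho)+L_1(\rho)\,e\cdot\theta+L_2(\rho)\,\frac tr\Big)\,dx+C\delta.
\end{equation}

Let $S=L_1-L_0$. Radial fields with compact support in \eqref{PS} give $(s^{N-1}S)'=s^{N-2}(L_2-(N-1)L_0)$. So $S\in C^1((0,1])$ and
\begin{equation}\label{ode}
s\,S'=L_2-(N-1)\,L_1.
\end{equation}
Define
\[
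\Gamma(s,r)=\int_0^sL_0(\sigma)\,\sigma^{N-1}d\sigma+\frac{S(s)}N\,(s^N-r^N),\qquad\mathcal N(r\theta)=r^{1-N}\frac d{dr}\,\Gamma\big(\rho(r\theta),r\big).
\]
Since $\int_BL\,dx=0$, integration along rays gives
\[
\int_{B_2}\mathcal N\,dx=N|B|\,\Gamma(1,2)=-S(1)\,\big(|B_2|-|B|\big).
\]
In $B_2\setminus A$ we have $\mathcal N=-S(1)$. By Lemma \ref{map},
\begin{equation}\label{null}
\int_A\mathcal N\,dx=S(1)\,\big(|B|-|A|\big)\le C\delta.
\end{equation}
On the other hand, $J-1=e\cdot\theta+(N-1)\,t/r+O(t^2+|t||e|)$ in $A$. So \eqref{ode} gives
\begin{align*}
\mathcal N&=L_0(\rho)+L_1(\rho)\,(J-1)+S'(\rho)\,\partial_r\rho\;\frac{\rho^N-r^N}{Nr^{N-1}}\\
&=L_0(\rho)+L_1(\rho)\,e\cdot\theta+L_2(\rho)\,\frac tr+O(t^2+|t||e|).
\end{align*}
Since $t$ is bounded, the error is at most $C\Psi(|e|+|t|)$. By \eqref{null} and Lemma \ref{map}, the right-hand side of \eqref{mean} is at most $C\delta$. Hence $Q(u\circ R\circ\Phi)\le C\delta$ for some $R$.
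\end{proof}

The function $v$ need not vanish on the part of $\Omega^c$ that lies in $B_{r_2}$. One more cut-off takes care of this.

\begin{lemma}\label{cut}
Let $v$ be as in Proposition \ref{energy}, and let $\tilde v=v+f$, where $f$ is Lipschitz and supported in $B_{r_1}$. There is a function $\psi$ with values in $[0,1]$ such that $\psi\tilde v^\pm\in W^{1,p}_0(\Omega)$ and
\[
Q(\psi\tilde v^\pm)\le Q(\tilde v^\pm)+C\delta,\qquad|\psi\tilde v^\pm|_p^p\ge\int_{B_{r_1}}(\tilde v^\pm)^p\,dx-C\delta.
\]
Here $C$ also depends on an upper bound for the Lipschitz constant of $f$.
\end{lemma}

\begin{proof}
Let $r_3=(1+r_2)/2$, and let $\chi_1\ge0$ be a Lipschitz function that vanishes in $B_{r_2}$ and equals $1$ outside $B_{r_3}$. Put
\[
\psi=\min\{1,\ \chi_1+2w/H(r_3)\}.
\]
In $B_{r_2}$ we have $\psi\le Cw$, and outside $B_{r_2}$ we have $|\tilde v|\le C(1-\rho_0)\le Cw$. Thus $\psi\tilde v^\pm\in W^{1,p}_0(\Omega)$. Furthermore, $\psi=1$ outside $Z=\{x\in B_{r_3}:w\le h/2\}$, and $|Z|\le C\delta$ by Proposition \ref{strong}. In $Z$ the gradients of $\psi$ and $\tilde v$ are bounded by $C(1+|\nabla w|)$. Since $\int_Z(1+|\nabla w|^p)\,dx\le C\delta$ by \eqref{Y1}, both estimates follow.
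\end{proof}

\section{Proof of the main result}

Part (i) will follow from Lemma \ref{nested} and \eqref{FZ}, along the lines of the linear argument in \cite{BLNP}. For parts (ii) and (iii) we use Proposition \ref{energy}.

\subsection{Part (i): all eigenvalues}

Let $U=\Omega\cup B$, and let $\omega$ be either $\Omega$ or $B$. By Lemma \ref{union}, $d=T(U)-T(\omega)\le C\delta^{1/2}$. Set $\beta=1+pp'/N$ and take $\lambda\in(\lambda_k(U),2\lambda_k(U))$. Since $\lambda_k(U)\le\lambda_k(B)$, Lemma \ref{ratio} gives $\lambda\le Ck^{p/N}$. Hence
\[
M^p=C_0^p\,\lambda^{p'+N/p}\le Ck^\beta,\qquad\lambda/M^p\ge c\,k^{p/N-\beta}.
\]
If $2pM^pd\le\lambda$, then $\lambda_k(\omega)\le\lambda+Ck^\beta d$ by Lemma \ref{nested}. Otherwise $d\ge c\,k^{p/N-\beta}$, and Lemma \ref{ratio} gives
\[
\lambda_k(\omega)\le Ck^{p/N}\lambda_1(\omega)\le Ck^\beta\lambda_1(\omega)\,d.
\]
Recall that $\lambda_1(B)\le\lambda_1(\Omega)$. Letting $\lambda\searrow\lambda_k(U)$, we find
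\[
0\le\lambda_k(\omega)-\lambda_k(U)\le Ck^\beta\lambda_1(\Omega)\,\delta^{1/2}
\]
for both choices of $\omega$. Now \eqref{KJ} gives (i).

\subsection{Part (ii): the first eigenvalue and the torsional rigidity}

Let $u$ be the positive first eigenfunction of $B$ with $|u|_p=1$, and let $r_1=1/2$. Proposition \ref{energy} and Lemma \ref{cut} with $f=0$ provide $\psi v\in W^{1,p}_0(\Omega)$ with $Q(\psi v)\le C\delta$ and $|\psi v|_p^p\ge c-C\delta$. So there is $\delta_0\in(0,T(B))$ such that
\[
\lambda_1(\Omega)\le\lambda_1(B)\,(1+C\delta)\qquad\text{if }\delta\le\delta_0.
\]
Since $T(\Omega)^\gamma\le T(B)^\gamma e^{-\gamma\delta/T(B)}$, this proves (ii) for $\delta\le\delta_0$ and $\gamma\ge CT(B)$.

Now let $\delta>\delta_0$. Using $w$ as a test function together with H\"older's inequality gives $\lambda_1(\Omega)\,T(\Omega)^{p-1}\le|B|^{p-1}$. For $\gamma\ge p-1$ it follows that
\[
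\lambda_1(\Omega)\,T(\Omega)^\gamma\le|B|^{p-1}\big(T(B)-\delta_0\big)^{\gamma-p+1},
\]
and this is less than $\lambda_1(B)\,T(B)^\gamma$ when $\gamma$ is large.

\subsection{Part (iii): the second eigenvalue}\label{second}

Fix a second eigenfunction $u$ of $B$, and let $\lambda=\lambda_2(B)$. Proposition \ref{energy} controls $Q(v^+)+Q(v^-)$ to order $\delta$, while \eqref{disj} requires such a bound for each term. We will balance the two terms by moving the nodal set.

Since $u$ changes sign, some ball contained in $\{u>0\}$ touches $\{u=0\}$ at a point $x_0\in B$. By the Hopf lemma of V\'azquez \cite{Va}, $\nabla u(x_0)\ne0$. Near $x_0$ the equation is nondegenerate, so $u$ is $C^2$, the nodal set is a hypersurface, and $\dv\T=0$. For $V_0$ supported near $x_0$, the divergence theorem gives
\[
b:=\int_{\{u>0\}}\T:DV_0\,dx=-(p-1)\int_{\{u=0\}}|\nabla u|^{p-1}\,V_0\cdot\nabla u\,d\mathcal H^{N-1}.
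\]
Fix a smooth $V_0$ of this kind with $b\ne0$. By \eqref{PS}, the corresponding integral over $\{u<0\}$ is $-b$. So by \eqref{flow}, $u_\tau=u\circ(\mathrm{id}+\tau V_0)^{-1}$ satisfies
\begin{equation}\label{balance}
Q(u_\tau^\pm)=\mp b\tau+O(\tau^2).
\end{equation}
Choose $r_1\in[1/2,1)$ so that $B_{r_1}$ contains the support of $V_0$. In particular, $u$ takes both signs in $B_{r_1}$. None of these choices depends on $\Omega$.

Let $R$ and $v$ be as in Proposition \ref{energy}, and let $q^\pm=Q(v^\pm)$. Then
\[
q^++q^-\le C\delta,\qquad q^\pm\le C\delta^{1/2}.
\]
Put $\tilde v=v+(u_\tau-u)\circ R$. This function equals $u_\tau\circ R$ in $B_{r_1}$ and $v$ elsewhere, so \eqref{balance} gives
\[
Q(\tilde v^\pm)=q^\pm\mp b\tau+O(\tau^2).
\]
If $q^+\ge q^-$, take $b\tau=\max\{q^+,0\}$, and otherwise take $b\tau=-\max\{q^-,0\}$. In either case $|\tau|\le C\delta^{1/2}$, and $Q(\tilde v^\pm)\le C\delta$ for both signs. For small $\delta$, Lemma \ref{cut} now gives
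\[
Q(\psi\tilde v^\pm)\le C\delta,\qquad|\psi\tilde v^\pm|_p^p\ge c.
\]
By \eqref{disj}, there is $\delta_1>0$ such that
\[
\lambda_2(\Omega)\le\lambda_2(B)+C\delta\qquad\text{if }\delta\le\delta_1.
\]
If $\delta>\delta_1$, Lemma \ref{ratio} gives $\lambda_2(\Omega)\le C\lambda_1(\Omega)\,\delta$. In both cases the first inequality in (iii) follows from \eqref{KJ}.

With $y=\lambda_1(\Omega)/\lambda_1(B)\ge1$, we then have
\[
\lambda_2(\Omega)/\lambda_2(B)\le1+C(y-1)\le y^\gamma
\]
for $\gamma\ge\max\{C,1\}$. This is the second inequality in (iii).

\subsection{Optimality of the exponent}

Let $u$ and $V_0$ be as in Section \ref{second}. By Bobkov and Kolonitskii \cite{BK}, the nodal set of a second eigenfunction of $B$ meets $\partial B$. So $\nabla u$ vanishes somewhere on $\partial B$, since otherwise $u$ would have a strict sign near the boundary. On the other hand, \eqref{PS} with $V(x)=x$ gives
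\[
(p-1)\int_{\partial B}|\nabla u|^p\,d\theta=p\,\lambda_2(B)\,|u|_p^p>0.
\]
Thus $|\nabla u|$ is not constant on $\partial B$, and there is a smooth field $V$ such that
\[
\int_{\partial B}V\cdot\theta\,d\theta=0,\qquad\int_{\partial B}|\nabla u|^p\,V\cdot\theta\,d\theta>0.
\]
After adding a multiple of $V_0$ to $V$, the two integrals $\int_{\{\pm u>0\}}\T:DV\,dx$ are equal. By \eqref{PS} they are positive.

Let $\Omega_\tau=(\mathrm{id}+\tau V)(B)$ for small $\tau>0$. By \eqref{flow} and \eqref{disj},
\[
\lambda_2(\Omega_\tau)\le\lambda_2(B)-c\tau.
\]
The first eigenfunction of $B$ is radial, so for it the right-hand side of \eqref{PS} is zero. Hence \eqref{flow} gives
\[
\lambda_1(\Omega_\tau)\le\lambda_1(B)+C\tau^2.
\]
Since $|\Omega_\tau|=|B|+O(\tau^2)$, both inequalities persist, with other constants, when $\Omega_\tau$ is rescaled to have volume $|B|$. Letting $\tau\to0$ shows that (i) fails for $k=2$ if the deficit is raised to any power larger than $1/2$. The proof of Theorem \ref{main} is complete.\qed

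\begin{thebibliography}{99}

\bibitem{AKN} M. Allen, D. Kriventsov, and R. Neumayer, Sharp quantitative Faber-Krahn inequalities and the Alt-Caffarelli-Friedman monotonicity formula, \emph{Ars Inven. Anal.} (2023).

\bibitem{AB} M. S. Ashbaugh and R. D. Benguria, A sharp bound for the ratio of the first two eigenvalues of Dirichlet Laplacians and extensions, \emph{Ann. of Math.} 135 (1992).

\bibitem{BBP} M. van den Berg, G. Buttazzo, and A. Pratelli, On relations between principal eigenvalue and torsional rigidity, \emph{Commun. Contemp. Math.} 23 (2021).

\bibitem{BC} J. Bertrand and B. Colbois, Capacit\'e et in\'egalit\'e de Faber-Krahn dans $\R^n$, \emph{J. Funct. Anal.} 232 (2006).

\bibitem{BK} V. Bobkov and S. Kolonitskii, On a property of the nodal set of least energy sign-changing solutions for quasilinear elliptic equations, \emph{Proc. Roy. Soc. Edinburgh Sect. A} 149 (2019).

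\bibitem{Br} L. Brasco, On torsional rigidity and principal frequencies: an invitation to the Kohler-Jobin rearrangement technique, \emph{ESAIM Control Optim. Calc. Var.} 20 (2014).

\bibitem{BDV} L. Brasco, G. De Philippis, and B. Velichkov, Faber-Krahn inequalities in sharp quantitative form, \emph{Duke Math. J.} 164 (2015).

\bibitem{BrBuPr} L. Briani, G. Buttazzo, and F. Prinari, Inequalities between torsional rigidity and principal eigenvalue of the $p$-Laplacian, \emph{Calc. Var. Partial Differential Equations} 61 (2022).

\bibitem{Bu} D. Bucur, Minimization of the $k$-th eigenvalue of the Dirichlet Laplacian, \emph{Arch. Ration. Mech. Anal.} 206 (2012).

\bibitem{BLNP} D. Bucur, J. Lamboley, M. Nahon, and R. Prunier, Sharp quantitative stability of the Dirichlet spectrum near the ball, arXiv:2304.10916.

\bibitem{DL} M. Degiovanni and S. Lancelotti, Linking solutions for $p$-Laplace equations with nonlinearity at critical growth, \emph{J. Funct. Anal.} 256 (2009).

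\bibitem{DMS} M. Degiovanni, A. Musesti, and M. Squassina, On the regularity of solutions in the Pucci-Serrin identity, \emph{Calc. Var. Partial Differential Equations} 18 (2003).

\bibitem{DW} J. B. Diaz and A. Weinstein, The torsional rigidity and variational methods, \emph{Amer. J. Math.} 70 (1948).

\bibitem{FR} E. R. Fadell and P. H. Rabinowitz, Generalized cohomological index theories for Lie group actions with an application to bifurcation questions for Hamiltonian systems, \emph{Invent. Math.} 45 (1978).

\bibitem{FHT} J. Fleckinger, E. M. Harrell II, and F. de Th\'elin, On the fundamental eigenvalue ratio of the $p$-Laplacian, \emph{Bull. Sci. Math.} 131 (2007).

\bibitem{FZ} N. Fusco and Y. R.-Y. Zhang, A quantitative form of Faber-Krahn inequality, \emph{Calc. Var. Partial Differential Equations} 56 (2017).

\bibitem{Lie} G. M. Lieberman, Boundary regularity for solutions of degenerate elliptic equations, \emph{Nonlinear Anal.} 12 (1988).

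\bibitem{Lin} P. Lindqvist, A nonlinear eigenvalue problem, in \emph{Topics in Mathematical Analysis}, World Scientific, 2008.

\bibitem{MP} D. Mazzoleni and A. Pratelli, Some estimates for the higher eigenvalues of sets close to the ball, \emph{J. Spectr. Theory} 9 (2019).

\bibitem{MPSY} S. Mosconi, K. Perera, M. Squassina, and Y. Yang, The Brezis-Nirenberg problem for the fractional $p$-Laplacian, \emph{Calc. Var. Partial Differential Equations} 55 (2016).

\bibitem{Pe} K. Perera, Nontrivial critical groups in $p$-Laplacian problems via the Yang index, \emph{Topol. Methods Nonlinear Anal.} 21 (2003).

\bibitem{PS} G. P\'olya and G. Szeg\H o, \emph{Isoperimetric Inequalities in Mathematical Physics}, Princeton University Press, 1951.

\bibitem{Ta} G. Talenti, Nonlinear elliptic equations, rearrangements of functions and Orlicz spaces, \emph{Ann. Mat. Pura Appl.} 120 (1979).

\bibitem{Va} J. L. V\'azquez, A strong maximum principle for some quasilinear elliptic equations, \emph{Appl. Math. Optim.} 12 (1984).

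\end{thebibliography}

\end{document}
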